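# Ulam's problem on knotted magnetic lines for C²-generic wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ulam asked whether the magnetic field of a knotted wire has a knotted closed line. We prove that a C²-open and dense set of wires have infinitely many closed lines of the same knot type as the wire. We also prove that, for α < 1/2, a C^{1,α}-open and dense set of wires have closed lines of all knot and link types simultaneously.

## 1. Results

A *wire* is a smooth embedding γ: S¹ → ℝ³. Its magnetic field, normalized to have circulation 2π, is

$$B_\gamma(p)=\frac12\oint\frac{\gamma'(\sigma)\times(p-\gamma(\sigma))}{|p-\gamma(\sigma)|^3}\,d\sigma .$$

A *closed line* is a periodic orbit of $B_\gamma$. Problem 18 of the Scottish Book [11], posed by Ulam, asks whether a knotted wire has a knotted closed line.

**Previous results.** The best results I know for wires of arbitrary knot type are due to Enciso and Peralta-Salas [2].

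* For any two knots, some wire of the first type has a closed line of the second type.
* Every wire γ can be approximated in C⁰ by isotopic wires that have a closed line isotopic to γ and $C^k$-close to it.

Their approximating wires are tightly wound solenoids, so they are not C¹-close to γ.

Ghrist [4] and Ghrist–Kin [6] showed that, for certain fibred knots, every flow transverse to the fibration contains all links. This applies to a wire if its field is known to be such a flow. Lines that corkscrew along a wire or spiral into it are described in examples in [3].

**New results.** Call a wire *universal* if every tame link is isotopic to a finite union of its closed lines. Call it *robustly universal* if all sufficiently C¹-close wires are universal.

**Theorem 1.** *The space of wires, with the C² topology, contains an open and dense set in which every wire γ has infinitely many closed lines isotopic to γ.*

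**Theorem 2.** *For every α < 1/2, the robustly universal wires are open and dense in the $C^{1,\alpha}$ topology.*

Theorem 1 raises the density statement of [2] from C⁰ to C². Theorem 2 replaces one specially built wire for each pair of knots by a generic wire that carries all links at once. The closeness of the line to γ in [2] cannot be kept in Theorem 1, because near a wire of bounded curvature the field is almost orthogonal to the wire.

Both theorems follow from a dichotomy. Parametrize γ by arc length, put t = γ′, and define the *writhe density*

$$w(s)=\frac12\oint\frac{t(s)\cdot\big[t(\sigma)\times(\gamma(s)-\gamma(\sigma))\big]}{|\gamma(s)-\gamma(\sigma)|^3}\,d\sigma .$$

Its integral is 2π times the writhe of γ. The numerator is $O(|s-\sigma|^3)$, with a constant controlled by the curvature. Hence w depends continuously, in the uniform norm, on γ ∈ C².

**Theorem 3.** *Let γ be any wire.*

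*(a) If w has no zero, every neighbourhood of γ contains infinitely many closed lines of $B_\gamma$ isotopic to γ.*

*(b) If w has a zero, γ is a C²-limit of robustly universal wires.*

Part (a) involves no perturbation. Part (b) applies to every wire of zero writhe, including the round circle. I do not settle Ulam's question for every wire, or for $C^\infty$-generic wires; see the remark in Section 3.

**Tools.** I use standard facts about invariant manifolds, Melnikov integrals and horseshoes [8, 9, 12], and the following two theorems.

**(BW)** (Birman–Williams [1].) Collapsing the stable leaves of a suspended horseshoe gives a branched surface with a semiflow, called its *template*. The closed orbits of the horseshoe and of the template correspond bijectively, preserving the isotopy type of every finite link.

**(G)** (Ghrist [4]; see [5, §3.2].) The Lorenz template has one branch line and two unknotted, unlinked, untwisted strips, called ears. Let L(0,n) be obtained by inserting n half twists in one ear, where positive twists have the sign of the crossing of the two ears. If n < 0, then L(0,n) contains every link. Hence so does its mirror image.

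## 2. Two formulas

Let G(p) = 1/|p|. Then $B_\gamma=\operatorname{curl}A$, where $A=\frac12\oint G(p-\gamma)\,d\gamma$. Under a displacement ξ of the wire, integration by parts gives $\delta A=\frac12\oint\nabla G(p-\gamma)\times(\xi\times\gamma')\,d\sigma$. Therefore

$$\delta B(p)=\frac12\nabla\oint(\xi\times\gamma')\cdot\nabla G(p-\gamma)\,d\sigma. \tag{1}$$

Write ⟨·⟩ for the mean over θ ∈ ℝ/2πℤ. Consider a periodic equation dz/dθ = f(z,θ) with f = O(η) and ⟨f⟩ = O(η²), where η is small and the bounds include all derivatives. Let g be the zero-mean θ-primitive of f − ⟨f⟩, and let g₂ be that of (g·∇)f − ⟨(g·∇)f⟩. Substituting z + g + g₂ for z and using Taylor's formula gives the classical averaged equation

$$\frac{dz}{d\theta}=\big\langle f+(g\cdot\nabla)f\big\rangle+O(\eta^3). \tag{2}$$

The change of variables preserves θ and is O(η)-close to the identity. The computation is pointwise, so it also applies to the variable η of the next section.

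## 3. Proof of Theorem 3(a)

Let L be the length of γ. Choose a smooth periodic positive orthonormal frame (e₁,e₂,t), and use the tubular coordinates

$$p=\gamma(s)+re_r,\qquad e_r=\cos\theta\,e_1+\sin\theta\,e_2,\qquad e_\theta=t\times e_r .$$

Put u = log r and η = r|log r|. In this section, O(·) includes all derivatives in s, u and θ.

**Lemma 4.** *As r → 0, we have $rB=e_\theta+O(\eta)$ and $B\cdot t=w(s)+O(\eta)$.*

*Proof.* For |σ| ≤ L/2, put d = p − γ(s+σ) and R = (r²+σ²)^{1/2}. Then |d| is comparable to R, and

$$|d|^{-3}=R^{-3}(1+O(R)),\qquad t(s+\sigma)\times d=re_\theta+O(R^2).$$

Since ∫rR⁻³dσ = 2/r + O(r) and ∫R⁻¹dσ = O(|log r|), the first formula follows.

Next,

$$t(s)\cdot[t(s+\sigma)\times d]=r\sigma\,(t\times t')\cdot e_r+O(r\sigma^2)+N(s,\sigma),$$

where N is the numerator in the definition of w. Taylor's formula gives N = O(σ⁴). The function σR⁻³ is odd, so the first two terms contribute O(η) to the integral. Finally, $\partial_r(N|d|^{-3})=O(1)$, so N contributes w(s) + O(r). ∎

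The volume element is Jr² ds du dθ with J = 1 + O(r). Let $\beta^s,\beta^u,\beta^\theta$ be the coordinate components of B multiplied by Jr². Lemma 4 and div B = 0 give

$$\beta^s=r^2w+O(\eta^3),\quad \beta^u=O(\eta),\quad \beta^\theta=1+O(\eta),\quad \partial_s\beta^s+\partial_u\beta^u+\partial_\theta\beta^\theta=0 .$$

Averaging the last identity and integrating from u = −∞ gives $\langle\beta^u\rangle=-\frac12r^2w'+O(\eta^3)$.

Apply (2) to z = (s,u) and $f=(\beta^s,\beta^u)/\beta^\theta$. Here $g^s=O(\eta^3)$ and $\partial_\theta g^u=\beta^u+O(\eta^2)$. Modulo O(η³),

$$\langle f^u\rangle=\langle\beta^u\rangle-\langle\beta^u(\beta^\theta-1)\rangle,\qquad \langle g^u\partial_uf^u\rangle=-\langle g^u\partial_\theta\beta^\theta\rangle=\langle\beta^u(\beta^\theta-1)\rangle .$$

The quadratic terms cancel. In the averaged coordinates, still with r = eᵘ, we obtain

$$\frac{ds}{d\theta}=r^2w(s)+O(\eta^3),\qquad \frac{du}{d\theta}=-\frac12r^2w'(s)+O(\eta^3). \tag{3}$$

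Now suppose that w has no zero. For a large integer n, put ε = L/(2πn) and I = r²|w(s)|/ε. On 1/4 ≤ I ≤ 2, equations (3) become

$$\frac{ds}{d\theta}=\varepsilon(\pm I+o(1)),\qquad \frac{dI}{d\theta}=\varepsilon\,o(1),$$

with errors tending to zero in C¹ as n → ∞. So, on 1/2 ≤ I ≤ 3/2, the map from θ = 0 to θ = 2πn converges in C¹ to (s,I) ↦ (s ± LI, I).

We finish with an argument of Poincaré and Birkhoff. By the implicit function theorem, the points whose coordinate s advances by exactly ±L form a closed graph I = I₀(s). Its image is another graph I = I₁(s).

The two curves bound a surface made of field lines, so A has the same integral over both. They lie in the section θ = 0, on which the flux density of B does not vanish. Therefore they intersect, and an intersection point is a fixed point of the map.

This gives a closed line that winds once in the s direction. By Lemma 4, B·t ≠ 0 along it. Thus it meets each normal disc of γ exactly once, and radial contraction is an isotopy to γ. Its distance from γ is comparable to $n^{-1/2}$, which proves (a). ∎

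**Remark.** Suppose that w has zeros and that all are simple. This condition is stable under $C^\infty$-small perturbations. Then some neighbourhood of γ contains no closed line. Indeed, fix a small δ > 0. Near the wire, (3) shows that each surface s = const with |w(s)| ≥ δ is crossed in only one direction. Both directions occur, so a closed line must stay in one component of {|w| < δ}. But there u is strictly monotone. A $C^\infty$ version of Theorem 1 would therefore need closed lines away from the wire.

## 4. Two counter-rotating cells produce all links

Write Z = (X,Y) and 𝔻 = {|Z| ≤ 2}. Embed 𝔻×S¹ in ℝ³ as a solid torus of revolution, with rotation angle θ. Consider

$$\frac{dZ}{d\theta}=\varepsilon\big(V(Z)+E(Z,\theta)\big),\qquad V=(2XY,\;1-3X^2-Y^2), \tag{4}$$

where 0 < ε ≤ 1 and E is smooth and periodic. Put $\|E\|=\sup_\theta\|E(\cdot,\theta)\|_{C^5}$.

With q = 1 − |Z|², the flow of V satisfies $\dot X=2YX$ and $\dot q=-2Yq$. It has saddles at (0,±1), joined by three *edges*. The *middle* edge runs up the line X = 0. The *left* and *right* edges run down the unit circle.

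In the time εθ, equation (4) is a nonautonomous perturbation of V of size ‖E‖. So the stable manifold theorem applies uniformly in ε. For small ‖E‖, there are hyperbolic closed orbits $O_\pm$ near {(0,±1)}×S¹. The θ-slices of their invariant manifolds are C⁴-close, on compact pieces, to those of V.

The unstable and stable manifolds that follow an edge e meet {Y = 0} in graphs $X=x_e^u(\theta)$ and $X=x_e^s(\theta)$. Put

$$d_e=x_e^u-x_e^s .$$

Zeros of $d_e$ are heteroclinic orbits, and simple zeros are transverse ones.

**Proposition 5.** *There is δ₀ > 0, independent of ε, with the following property. If ‖E‖ < δ₀ and each of the three functions $d_e$ has a simple zero, then the closed orbits of (4) realize every link. The same holds for every sufficiently C¹-close vector field.*

Detecting universality from one untwisted and one twisted unknot is an idea from [4, 5, 7].

*Proof.* **Step 1: coordinates.** Here o(1) refers to δ₀ → 0. Make a θ-dependent change of Z, close to the identity, that straightens the invariant manifolds. We arrange that, for every θ, they contain the segments {X = 0, |Y| ≥ 1/3} and fixed arcs of {q = 0} around the saddles.

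This is done by subtracting the functions whose graphs are these manifolds, with cutoffs. By invariance, their θ-derivatives are o(ε) in C². So the equation keeps the form (4), with E = o(1) in C¹. Near the saddles we now have

$$\frac{dX}{d\theta}=\varepsilon(2Y+o(1))X,\qquad \frac{dq}{d\theta}=-\varepsilon(2Y+o(1))q. \tag{5}$$

**Step 2: horseshoes.** Choose a transverse heteroclinic orbit along each edge. The Smale–Birkhoff construction gives arbitrarily small rectangles $\Pi_\pm$ around $O_\pm$ in the section θ = 0, in the coordinates (X,q). The first return map to their union has five hyperbolic Markov branches. There is a *stay* in each rectangle, which makes one turn along $O_\pm$, and a transition along each chosen orbit. Each branch maps a full strip in the stable direction onto a full strip in the unstable direction. Fix these rectangles.

Let Π = Π₊ ∩ {X ≥ 0, q ≥ 0}. For integers i, j ≥ 0, consider two branches from Π to Π. Branch 0 is the stay at O₊. Branch 1 has the itinerary

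> right, i stays at O₋, middle, left, j stays at O₋, middle.

Its intermediate visit to Π₊ lies in {X < 0}, so both branches are first returns to Π. They sweep out two flow tubes and define a horseshoe. Its template $T_{ij}$ has one branch line and two strips. Let $K_{ij}$ be the closed orbit through the fixed point of branch 1.

**Step 3: $K_{ij}$ is unknotted.** The orbit passes upward through the box M = {|X|,|Y| ≤ 1/3} twice. By Step 1, the rest of it consists of a right arc in {X > 0} and a left arc in {X < 0}. Near the saddles it lies in {q > 0}, because it enters or leaves along the middle edge.

The projection of the right arc to 𝔻 turns strictly clockwise about (1/2,0). Away from the saddles this holds because it holds for V along the edges. Near (0,1), by (5), the velocity is a positive combination of $\partial_X$ and $-\partial_q$. Near (0,−1) it is a positive combination of $-\partial_X$ and $\partial_q$. All four vectors point clockwise.

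The total angle is less than 2π, so the projection of the right arc is simple. The same argument applies to the left arc.

In M, the manifolds $W^u(O_-)$ and $W^s(O_+)$ are graphs $X=g^u(Y,\theta)$ and $X=g^s(Y,\theta)$. We have $g^u=0$ at the bottom of M and $g^s=0$ at the top. By invariance, the pass from the left arc to the right arc satisfies

$$g^s<X<g^u$$

throughout. The other pass satisfies $g^u<X<g^s$. So the two passes never have the same coordinates (Y,θ).

Each pass is a graph over Y. We may therefore change their X-coordinates freely by an isotopy of closed braids. Do this so that their projections cross only once, at the origin.

The projection of $K_{ij}$ is now a figure-eight curve, along which θ increases. The increments of θ on the left and right lobes are not multiples of 2π, because the knot is embedded. Say they lie in (2πm, 2π(m+1)) and (2πn, 2π(n+1)). Then m = j + O(1) and n = i + O(1).

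The increasing functions θ on this curve with given m and n form a convex set, and all of them define embedded closed braids. So we may choose a convenient one. At θ = 0, put one strand at the crossing, m on the left lobe and n on the right lobe. During the first half turn, the m+1 strands on the closed left lobe advance one place while the others barely move. During the second half turn, the n+1 strands on the closed right lobe do the same.

The lobes have opposite orientations. Up to a fixed sign convention, $K_{ij}$ is therefore the closure of the braid

$$(\sigma_1\cdots\sigma_m)(\sigma_{m+1}\cdots\sigma_{m+n})^{-1}.$$

(Such braids are studied in [10].) Each generator occurs once, so Markov destabilization shows that $K_{ij}$ is an unknot.

**Step 4: the twist.** The self-linking number of a closed braid, framed by a constant vector of 𝔻, is its exponent sum. Here this is m − n.

The template framing is given by the unstable direction. Its total rotation along $K_{ij}$ is bounded independently of i and j. Indeed, during the stays it remains in a narrow cone about $\partial_Y$, and the rest of the orbit takes bounded time. So the number of half twists of $T_{ij}$ along $K_{ij}$ is

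$$\pm2(i-j)+O(1), \tag{6}$$

with a fixed sign.

**Step 5: the template.** The annulus {X = 0, Y ≥ 1}×S¹ extends, outside the solid torus, to an embedded disc Δ bounded by O₊. Near O₊ this disc is {X = 0, q ≤ 0}. It misses tube 1, and it meets tube 0 only in O₊.

A thin regular neighbourhood of Δ ∪ Π ∪ (tube 0) is a ball. In this ball the template consists of the branch line, an untwisted ear spanned by Δ, and the two ends of strip 1. The incoming end arrives on the side q > 0. This configuration is independent of i and j. It is that of one ear of the Lorenz template, or of its mirror image.

Outside the ball there is only one band, the rest of strip 1. Its core is an unknotted arc by Step 3, so the band is determined by its twist. Hence $T_{ij}$ is $L(0,\nu_{ij})$, up to a reflection independent of i and j, with $\nu_{ij}$ of the form (6).

Choose i and j so that $\nu_{ij}<0$. By (G) and (BW), the horseshoe contains every link. Under a C¹-small deformation of the field the horseshoe persists, and its closed orbits move by isotopy. ∎

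## 5. Creating the cells by a C²-small perturbation

Assume that w vanishes at a point of γ. Take positive Cartesian coordinates (x,y,s) centred there, with the tangent along the s-axis. From now on, (r,θ) are polar coordinates in the (x,y)-plane.

### 5.1. Preparing the wire

We claim that, after an arbitrarily C²-small perturbation,

$$\gamma(\sigma)=(\kappa\sigma^2/2,\,0,\,\sigma)\quad(|\sigma|\le\sigma_0),\qquad \kappa>0,\qquad w(0)=0. \tag{7}$$

For ξ supported away from the origin, (1) gives

$$\delta w(0)=\frac12\oint(\xi\times\gamma')\cdot\nabla\partial_sG(\gamma)\,d\sigma .$$

Suppose this vanishes for all such ξ. Then γ∖{0} is an integral curve of the dipole field $\nabla\partial_sG$, so the first integral r²/|p|³ of that field is constant on it. This constant is zero, because r = O(σ²) near the origin. So γ lies on a line, which is impossible.

Thus there is a ξ such that w(0) has opposite signs for γ ± λξ, for all small λ > 0. Near the origin, write γ as a graph over the s-axis. Using a cutoff, replace it by its quadratic Taylor polynomial, altered slightly if necessary to make the curvature nonzero. This change can be made so C²-small that both signs persist. The intermediate value theorem in λ, and a rotation about the s-axis, give (7).

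### 5.2. The rescaled field

For $a\in C_c^\infty(1,2)$, $b\in C_c^\infty(3,4)$ and small ρ > 0, replace the arc (7) by

$$\big(\kappa\sigma^2/2+\rho^2a(\sigma/\rho),\ \rho^2b(\sigma/\rho),\ \sigma\big). \tag{8}$$

This is C²-small whenever a and b are. Below, a and b range over bounded subsets of finite-dimensional spaces.

Dilate space by 1/ρ, and put Λ = log(1/ρ). Let D be the disc of radius 1/2 about z₀ = (0,1) in the half-plane of z = (s,r). Near D×S¹, the field of the dilated wire is ∇(θ+φ), with φ harmonic and single-valued. All estimates below hold on a slightly larger solid torus, so by harmonicity they hold with all derivatives. Define

$$U_a(s,r)=\frac12\int\frac{r\,a(\sigma)}{R^3}\,d\sigma,\qquad R^2=r^2+(s-\sigma)^2,$$

and define $U_b$ likewise. We split φ into four parts, ignoring additive constants.

*(i) A planar wire.* Let $\gamma_*$ be a wire in the plane y = 0 that contains the arc (7). After dilation, its Biot–Savart integrand for |σ| ≤ σ₀/ρ is

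$$\frac{\big(-y,\ x+\rho\kappa(\sigma^2/2-\sigma s),\ \rho\kappa\sigma y\big)}{2\,(R^2-\rho\kappa x\sigma^2+\rho^2\kappa^2\sigma^4/4)^{3/2}}=\frac{(-y,x,0)}{2R^3}+\frac{\rho\kappa\sigma^2}{4R^3}e_y+O\Big(\frac{\rho}{1+\sigma^2}+\rho^2\Big).$$

The rest of $\gamma_*$ contributes O(ρ). So this part of φ is

$$\rho\big(\tfrac12\kappa\Lambda y+\varphi_*\big),$$

where $\varphi_*$ is bounded uniformly in ρ. The logarithm is the classical local induction term. By reflection symmetry, $\varphi_*$ is odd in y. From now on ρ → 0 along a sequence for which $\varphi_*$ converges.

*(ii) The difference $\gamma-\gamma_*$.* Before dilation, its field near the origin is the gradient of a harmonic function. Its s-component at the origin is $w_\gamma(0)-w_{\gamma_*}(0)=0$. So this part is

$$\rho(cx+c'y)+\rho^2\cdot(\text{a fixed harmonic quadratic})+O(\rho^3).$$

We absorb c′y into $\varphi_*$.

*(iii) The bump a.* This is the difference of two arcs in the plane y = 0, so its potential is odd in y. By (1), it equals $\rho U_a\sin\theta+O(\rho^2)$.

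*(iv) The bump b.* Its potential is smooth in (ρ,b). It is independent of a, since the supports are disjoint. By (1), it equals $-\rho U_b\cos\theta+O(\rho^2)$.

Altogether,

$$\varphi=\rho\Big[(cr-U_b)\cos\theta+\big(\tfrac12\kappa\Lambda r+U_a\big)\sin\theta+\varphi_*\Big]+O(\rho^2),\qquad \langle\varphi\rangle=\rho^2g_b+O(\rho^3). \tag{9}$$

Here $g_b$ is an axisymmetric harmonic function that depends smoothly on b and is independent of a and ρ.

### 5.3. Averaging

With $\nabla=(\partial_s,\partial_r)$, the field lines satisfy

$$\frac{dz}{d\theta}=\frac{r^2\nabla\varphi}{1+\varphi_\theta}.$$

Let Φ be the zero-mean θ-primitive of φ − ⟨φ⟩. Formula (2), with η = ρΛ, gives the averaged field

$$r^2\nabla\langle\varphi\rangle+\big\langle-r^2\Phi_{\theta\theta}\nabla\varphi+(r^2\nabla\Phi\cdot\nabla)(r^2\nabla\varphi)\big\rangle+O(\eta^3).$$

Since Φ is harmonic, $-\Phi_{\theta\theta}=r^2(\Phi_{ss}+\Phi_{rr})+r\Phi_r$. For k ∈ {s,r}, the k-component of the second term is therefore

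$$r^4\partial_s\langle\varphi_k\Phi_s\rangle+r\,\partial_r\big(r^3\langle\varphi_k\Phi_r\rangle\big).$$

Integration by parts in θ shows that $\langle\varphi_k\Phi_l\rangle$ is antisymmetric in k and l. So the second term equals $r(h_r,-h_s)$, where

$$h=r^3\langle\varphi_s\Phi_r\rangle=r^3\sum_{m\ge1}\frac{\partial_sS_m\,\partial_rC_m-\partial_sC_m\,\partial_rS_m}{2m}.$$

Here $C_m$ and $S_m$ are the coefficients of cos mθ and sin mθ in φ. The bracket in (9) has no cosine terms with m ≥ 2, so only m = 1 contributes, up to O(η³).

Because $g_b$ is harmonic, $r\nabla g_b=(\partial_r\psi_b,-\partial_s\psi_b)$ for a function $\psi_b$ on D. Substituting (9), we obtain

$$\frac{dz}{d\theta}=\rho^2r\,(H_r,-H_s)+O(\rho^3\Lambda^3), \tag{10}$$

where

$$H=\tfrac14\kappa\Lambda\,r^3\partial_sU_b+F_\rho(a,b),$$

$$F_\rho(a,b)=\tfrac12r^3\big[\partial_sU_b\,\partial_rU_a+\partial_sU_a\,(c-\partial_rU_b)\big]+Q_\rho(b). \tag{11}$$

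The function $Q_\rho(b)$ collects $\psi_b$ and the terms containing $\varphi_*$. We need only two facts about it. It is independent of a. As ρ → 0, it converges with all derivatives in z and b. Denote the limit of $F_\rho$ by F₀.

### 5.4. Prescribing the 3-jet of H

Write $j^k$ for the k-jet at z₀. The functions $U_a$ and $U_b$ satisfy

$$U_{ss}+U_{rr}+U_r/r-U/r^2=0. \tag{12}$$

**Lemma 6.** *Let J be an open interval. Every k-jet at z₀ that satisfies (12) to order k−2 equals $j^kU_a$ for some $a\in C_c^\infty(J)$. The same holds with $\partial_sU_a$ in place of $U_a$.*

*Proof.* Such a jet is determined by finitely many of the Cauchy data $\partial_s^lU(z_0)$ and $\partial_s^l\partial_rU(z_0)$. For both assertions, it suffices to show that these data are linearly independent as functionals of a.

A linear relation gives polynomials P₁, P₂ such that

$$[P_1(\partial_s)+P_2(\partial_s)\partial_r]\;r(r^2+s^2)^{-3/2}=0$$

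at r = 1, for s in an interval. By analyticity this holds for all s.

The Fourier transform in s of $r(r^2+s^2)^{-3/2}$ is $2|\omega|K_1(|\omega|r)$, where K₁ is the modified Bessel function. Hence $P_1(i\omega)K_1(\omega)+P_2(i\omega)\,\omega K_1'(\omega)=0$ for ω > 0. But

$$\omega K_1'(\omega)/K_1(\omega)=-1+\omega^2\log\omega+O(\omega^2)\qquad(\omega\to0)$$

is not a rational function. So P₁ = P₂ = 0. ∎

A function U solves (12) exactly when $\mathcal L(r^3U)=0$, where

$$\mathcal L=r^2(\partial_s^2+\partial_r^2)-5r\partial_r+8 .$$

In the 10-dimensional space of 3-jets, let 𝒦 be the kernel of $f\mapsto j^1\mathcal Lf$. Put ζ = z − z₀. For c₀ ∈ ℝ and v ∈ ℝ²,

$$j^1\mathcal L\big(c_0+(v\cdot\zeta)|\zeta|^2\big)=8(c_0+v\cdot\zeta). \tag{13}$$

So 𝒦 has dimension 7, and the jets c₀ + (v·ζ)|ζ|² form a complement to it. By Lemma 6, there is a 7-dimensional space $W\subset C_c^\infty(3,4)$ that $b\mapsto j^3(r^3\partial_sU_b)$ maps isomorphically onto 𝒦.

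The functions 1/r and s/r solve (12). By Lemma 6, choose $\hat a\in C_c^\infty(1,2)$ and $\hat b\in C_c^\infty(3,4)$ with

$$j^3\partial_sU_{\hat a}=j^3(s/r),\qquad j^4U_{\hat b}=j^4(1/r).$$

Fix an arbitrarily small δ > 0. Put $b_0=\delta\hat b$ and $a=\lambda\hat a$. Then $j^3\partial_sU_{b_0}=0$, and (11) gives

$$j^3F_0(a,b_0)=j^3\big[\tfrac12\lambda(cr^2s+\delta s)+F_0(0,b_0)\big].$$

Now $\mathcal L(r^2s)=0$ and $\mathcal Ls=8s$. So for at least one λ ∈ {0,δ},

$$v_0:=\tfrac18\nabla\big(\mathcal LF_0(a,b_0)\big)(z_0)\ne0 .$$

Fix this λ.

Put μ = ρ^{1/4} and b = b₀ + b₁/Λ, with b₁ ∈ W. For |τ| ≤ 1, consider the equation

$$j^3H=c_0+(v\cdot\zeta)(|\zeta|^2-\mu^2)+\tau\mu^2\,v^\perp\!\cdot\zeta \tag{14}$$

for the unknowns (b₁,c₀,v). Here $v^\perp$ is v rotated by π/2. The left side is

$$j^3\big[\tfrac14\kappa r^3\partial_sU_{b_1}+F_\rho(a,b_0+b_1/\Lambda)\big].$$

As ρ → 0, the equation therefore converges in $C^1_{\rm loc}$, uniformly in τ, to

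$$j^3\big[\tfrac14\kappa r^3\partial_sU_{b_1}+F_0(a,b_0)\big]=c_0+(v\cdot\zeta)|\zeta|^2 .$$

This is an affine equation with invertible linear part. By (13), its solution has v = v₀.

By the implicit function theorem, for small ρ equation (14) has a bounded solution, continuous in τ, with v → v₀. For these choices, the perturbation (8) has C² norm O(δ) + o(1).

### 5.5. Rescaling again

Set $\zeta=\mu(Xv+Yv^\perp)/|v|$ with (X,Y) ∈ 𝔻. All derivatives of H are O(Λ), so (14) gives

$$H=c_0+|v|\mu^3\big(h_\tau+O(\Lambda\mu)\big),\qquad h_\tau=X(X^2+Y^2-1)+\tau Y .$$

With ε = |v|ρ²μ, equation (10) becomes

$$\frac{dZ}{d\theta}=\varepsilon\Big(V(Z)+(\tau,0)+O\big(\Lambda\mu+\rho\Lambda^3\mu^{-2}\big)\Big). \tag{15}$$

The error tends to zero with all derivatives, uniformly in τ. Thus, for a small fixed τ₀ > 0, all |τ| ≤ τ₀ and all small ρ, this is a system (4) with ‖E‖ < δ₀/2.

The averaging transformation is C¹-close to the identity. So our embedding of 𝔻×S¹ is isotopic to an embedding of revolution, as Section 4 requires.

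## 6. Transverse connections and the proof of Theorem 3(b)

It remains to give each $d_e$ a simple zero. We do this without estimating the size of $d_e$.

**Existence of zeros.** Put

$$\mathcal A=\oint_{O_+}A-\oint_{O_-}A .$$

Each of the curves $x_e^u$ and $x_e^s$ is joined to one of $O_\pm$ by an annulus of field lines. By Stokes' theorem, for each edge e,

$$\int_0^{2\pi}\!\!\int_{x_e^s(\theta)}^{x_e^u(\theta)}\beta_e(X,\theta)\,dX\,d\theta=\pm\mathcal A. \tag{16}$$

Here $\beta_e$ is the flux density of B through {Y = 0}, which does not vanish near e. If 𝒜 = 0, it follows that each $d_e$ either changes sign or vanishes identically.

The field V + (τ,0) has the first integral $h_\tau$, whose values at the upper and lower saddles are ±τ + O(τ²). Hence, along the middle edge,

$$d_e=2\tau+O(\tau^2)+o(1)\qquad(\rho\to0).$$

Fix τ₀ small, and then ρ small. By (16), 𝒜 has opposite signs at τ = ±τ₀.

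Next make a $C^\infty$-small perturbation, independent of τ, on an arc of the wire away from (8), so that this arc has no real-analytic subarc. This is possible because nowhere analytic functions are dense in $C^\infty$. We keep the coordinates (Z,θ). This perturbation and all later ones are taken so small that ‖E‖ < δ₀ still holds.

The signs of 𝒜 at ±τ₀ persist. So we can fix τ with 𝒜 = 0.

**Lemma 7.** *Let $(e_l,\theta_l)$ be finitely many distinct pairs with $d_{e_l}(\theta_l)=d_{e_l}'(\theta_l)=0$. Let J be an open arc of the wire with no analytic subarc. Then the first variations $\delta d_{e_l}(\theta_l)$ are linearly independent functionals of displacements ξ supported in J.*

*Proof.* Let $\Gamma_l(\theta)$ be the corresponding heteroclinic orbits. Write the field line equation as dZ/dθ = f, where f = dZ(B)/dθ(B).

The invariant manifolds are tangent along $\Gamma_l$. So the adjoint variational equation has a nonzero solution $\psi_l$ that decays exponentially at both ends. By Melnikov's formula, $\delta d_{e_l}(\theta_l)$ is a nonzero multiple of

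$$\int_{\mathbb R}\psi_l\cdot\delta f\,d\theta=\int_{\mathbb R}n_l(\theta)\cdot\delta B(\Gamma_l(\theta))\,d\theta .$$

Here $n_l$ is the vector dual to the covector $\psi_l\cdot(dZ-f\,d\theta)/d\theta(B)$. It is nonzero, orthogonal to $\Gamma_l$, and exponentially decaying.

Suppose that a nontrivial combination of these integrals, with coefficients $c_l$, vanishes for all ξ. Define

$$\Psi(p)=\sum_lc_l\int_{\mathbb R}n_l(\theta)\cdot\nabla G(p-\Gamma_l(\theta))\,d\theta .$$

This function is harmonic on the complement of $O_+\cup O_-\cup\bigcup_l\Gamma_l$, which is connected. It is not constant: if $c_l\ne0$, it grows like the inverse distance as p approaches a point of $\Gamma_l$ in the direction $n_l$.

By (1) and the symmetry of the Hessian of G, our assumption reads

$$\int(\xi\times\gamma')\cdot\nabla\Psi(\gamma)\,d\sigma=0\quad\text{for all }\xi .$$

So ∇Ψ is tangent to J. Near a point where ∇Ψ ≠ 0, the arc J would be an integral curve of an analytic field, and hence analytic. Therefore ∇Ψ = 0 on J.

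Let k ≥ 2 be the least positive order of a derivative of Ψ that does not vanish identically on J. Choose p ∈ J with $D^k\Psi(p)\ne0$. The derivatives of order k−1 vanish on J, and their gradients at p span a space of dimension at least two. Otherwise the degree-k Taylor term of Ψ at p would be a multiple of the k-th power of a real linear form, which is not harmonic.

Two of these derivatives therefore cut out an analytic curve that contains J near p. This is a contradiction. ∎

**Making the zeros simple.** We perturb at most four times, using disjoint pieces of the nowhere analytic arc.

First, for each edge with $d_e\equiv0$, choose two values of θ. By Lemma 7, one arbitrarily small displacement gives each of these functions opposite signs at its two points. The other functions $d_e$ already change sign, and continue to do so. Now all three change sign.

Next fix an edge. Choose a zero θ₀ of $d_e$ near which $d_e$ is not identically zero, and suppose that it is not simple. Lemma 7 gives a family γ + λξ with $\partial_\lambda d_e(\theta_0)\ne0$ at λ = 0.

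Near (θ₀,0), the zero set of $d_e$ is then a graph λ = g(θ). The function g is not constant near θ₀, so there are points θ arbitrarily near θ₀ with g′(θ) ≠ 0. For λ = g(θ), such a point is a simple zero of $d_e$.

Simple zeros and changes of sign persist under small perturbations. So we can treat the three edges in turn.

Proposition 5 now applies. On the compact solid torus, the field depends continuously in C¹ on the wire in C¹. Hence the resulting wire is robustly universal. After undoing the dilation, it is as C²-close to γ as we wish. This proves Theorem 3(b). ∎

## 7. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Consider the wires that are robustly universal or have nowhere vanishing w. This set is C²-open, and it is dense by Theorem 3(b).

A universal wire γ realizes the split union of any number of copies of γ. So it has infinitely many closed lines isotopic to γ. For the other wires in the set, this is Theorem 3(a). ∎

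*Proof of Theorem 2.* Openness holds by definition. By Theorem 3(b), it suffices to approximate any wire in $C^{1,\alpha}$ by wires for which w has a zero.

Near one of its points, write the wire as (x(σ),y(σ),σ) with x,y = O(σ²). We may assume w(0) ≠ 0. This arc contributes

$$\frac12\int\frac{xy'-yx'}{(x^2+y^2+\sigma^2)^{3/2}}\,d\sigma$$

to w(0). Fix α < β < 1/2 and a nonzero $\chi\in C_c^\infty(1,2)$. Add to (x,y) the small helix

$$\rho^{1+\beta}\chi(\sigma/\rho)\,\big(\cos(\sigma/\rho),\ \pm\sin(\sigma/\rho)\big).$$

Its $C^{1,\alpha}$ norm is $O(\rho^{\beta-\alpha})$, which tends to zero. It changes w(0) by

$$\frac12\rho^{2\beta-1}\Big(\pm\int\chi(\sigma)^2\sigma^{-3}\,d\sigma+o(1)\Big),$$

which tends to ±∞. For the appropriate sign and small ρ, it therefore reverses the sign of w(0). Multiplying the helix by a suitable number in (0,1) gives w(0) = 0. ∎
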